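\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title{Gauge invariant interactions\\ in extended string field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended string field theory of Asano and Kato is a free gauge theory built from $n$ copies of the open string state space. We determine when the product of $n$ open string three-point amplitudes belongs to a gauge invariant interaction of this theory. For $n\ge3$, a non-zero interaction of this kind exists precisely when $n$ is odd and the internal coupling tensor has no totally antisymmetric part. In that case we construct an action which is gauge invariant to all orders.
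The obstruction in the other cases follows from a general soft theorem. Except for spins one and two, the three-point amplitudes of a massless particle of highest helicity $h$ must vanish at least as the $h$-th power of its momentum. This holds for any tensor symmetry and any number of derivatives, and for purely massless theories it holds in every dimension $D\ge4$. We also prove a converse for couplings that involve a massive state. For three symmetric massless fields in $D\ge5$ with largest spin $s\ge3$, the parity-even vertices that survive beyond cubic order are exactly those with at least $2s$ derivatives.
\end{abstract}

\section{Introduction}

The open and the closed string use one and two copies of the same oscillators, and their massless particles have spin at most one and two. Asano and Kato continued this sequence to $n$ copies \cite{AK}. They obtained a free gauge theory with a Regge spectrum whose massless level contains tensors of rank $n$ of every symmetry type. They left the interactions open, suggesting as a candidate the tensor product of open string cubic vertices, modified if necessary. The free theory has since been supersymmetrized \cite{AK2} and compared with the tensionless string \cite{BRS}, but to our knowledge the question of interactions has not been answered.

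Several constraints on massless higher spins are known. Weinberg's theorem \cite{Weinberg} restricts the couplings which survive at zero momentum, and gravitational couplings are excluded in ref.~\cite{Porrati}. For symmetric fields, the cubic vertices and the gauge transformations they induce have been classified \cite{Metsaev,JT}. Some vertices are obstructed at the next order \cite{BBvD,BBL,Taronna,RT}, while the five-derivative 3-3-3 vertex and the four-derivative 2-3-3 vertex pass the test of the Jacobi identity \cite{BBC,BL}. The most complete results concern massless particles in four dimensions \cite{BC,MR,Serrani}. There Serrani finds that the higher-spin couplings of a local unitary theory must be abelian and obey triangle inequalities. The extended string lives in 26 dimensions and contains mixed symmetric and massive fields, so these results do not determine its couplings.

In this paper we prove three statements.
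\begin{itemize}
\item[(I)] In any interaction that is consistent at second order, a massless particle of highest helicity $h$, other than one of spin one or two, has three-point amplitudes that vanish at least as the $h$-th power of its momentum.
\item[(II)] Any set of three-point amplitudes, each with a massive leg and each with this soft behavior on all its massless legs, comes from an exactly gauge invariant action.
\item[(III)] For $n\ge3$, a non-zero product of $n$ open string amplitudes comes from a consistent interaction if and only if $n$ is odd and the internal coupling tensor has no totally antisymmetric part.
\end{itemize}
In particular, the theory of ref.~\cite{AK}, which has no internal indices, admits an interaction with the proposed amplitudes for every odd $n$ and for no even $n\ge4$.

The proof of (I) identifies the first $h$ terms of the soft expansion with matrix elements of global symmetries generated by Killing tensors. It is well known that these symmetries must close into a Lie algebra \cite{BBvD,JT,ST}. We borrow from Coleman and Mandula \cite{CM} the splitting of the translation invariant generators into a compact semisimple and an abelian part. Their assumptions on scattering are replaced here by the finite dimensionality of the algebra, a hypothesis familiar from ref.~\cite{OR} which in our case follows from the free theory.

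Section~2 defines consistent interactions and states (I) and (II) precisely. They are proved in sections~3 and~4. Section~5 derives (III) and treats symmetric and mixed symmetric fields as examples, and section~6 discusses what remains open. The BRST cohomology and the linearized curvatures are described in Appendices~A and~B.

\section{Extended string field theory with interactions}

\subsection{State space and cohomology}

The state space of ref.~\cite{AK} consists of the states of $n$ open strings with a common momentum $p$ on which all $b_0^{(i)}$ agree and all $L_0^{(i)}$ agree. We denote their common values by $b_0$ and $L_0$. The states of level $N$ form a finite-dimensional space $V_N=\bigoplus_mV_N^m$, where the degree $m$ is the ghost number minus $n-1$. Gauge parameters, fields and sources have degrees $0$, $1$ and $2$. The free action is $S_2=-\frac12\langle\Phi,Q\Phi\rangle$, with
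\begin{equation}
Q=\tilde{\cal Q}+\tilde c_0L_0+b_0{\cal M},\qquad
\{Q,b_0\}=L_0=\frac{\ell^2}{2}p^2+N-1 .
\label{Q}
\end{equation}
Here $\tilde c_0=\sum_ic_0^{(i)}$, and $\tilde{\cal Q}$ and ${\cal M}$ contain no ghost zero modes. We call all levels $N\ne1$ massive, including the tachyon. A bar denotes the conjugation that defines real fields; it reverses the momentum.

We allow any finite direct sum of such theories, with the same sign of the kinetic term and possibly different $n$. This includes internal indices. By $n=0$ we mean a massless scalar. We take $D=26$, or any $D\ge4$ if only the level $N=1$ is kept.

We need the following properties, which are derived in Appendix~A.
\begin{itemize}
\item[(a)] For complex $p\ne0$ with $L_0=0$, the cohomology of $Q(p)$ lies in degrees 1 and 2, and $b_0$ maps $H^2$ isomorphically onto the physical space $E_p=H^1$. For $L_0\neq0$ there is no cohomology.
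\item[(b)] For real on-shell $p\neq0$, the form $\langle\bar J,b_0J\rangle$ is positive definite on $H^2$.
\item[(c)] At the massless level $E_q=(q^\perp/\C q)^{\otimes n}$ in each summand. A transverse tensor $\epsilon$ represents the closed state with oscillator part $\epsilon_{\mu_1\cdots\mu_n}\alpha_{-1}^{\mu_1(1)}\cdots\alpha_{-1}^{\mu_n(n)}$.
\item[(d)] Let $\fg$ be the degree-0 cohomology of $Q$ on fields that are polynomial in the coordinates $x$. It is finite dimensional, and only the massless level contributes to it.
\end{itemize}
We call the elements of $\fg$ Killing parameters. The complex mass shell with $p=0$ removed is one orbit of the complex Lorentz group. Hence $Q$ has constant rank on it, and the spaces $E_p$ form a vector bundle $E$.

\subsection{Consistent interactions}

We use the Batalin--Vilkovisky formulation \cite{BH,Zwiebach}. An action
\begin{equation}
S=S_2+gS_3+g^2S_4
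\end{equation}
with cubic $S_3$ and quartic $S_4$ is called \emph{consistent} if it is real and Poincar\'e invariant and solves the classical master equation modulo $g^3$. We require that the coefficient of each product of component fields be an entire function of the momenta, and that the sums over intermediate levels in the master equation converge locally uniformly. This admits polynomial vertices and the Gaussian vertices of string field theory, but excludes poles. Some such condition is needed, since without locality there are no obstructions \cite{BH}.

The cubic term defines a bracket $[\ ,\ ]$ which adds degrees. With the sign conventions of differential graded Lie algebras, we have for $\Lambda$ of degree 0
\begin{gather}
\langle[\Lambda,A],B\rangle=-\langle A,[\Lambda,B]\rangle,\label{cyc}\\
Q[\Lambda,A]=[Q\Lambda,A]+[\Lambda,QA].\label{leib}
\end{gather}
The first relation is the symmetry of the vertex, and the second follows from the master equation at order $g$. At order $g^2$ the master equation gives, for closed $\Lambda_1,\Lambda_2$ of degree 0 and closed $A$,
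\begin{equation}
[\Lambda_1,[\Lambda_2,A]]-[\Lambda_2,[\Lambda_1,A]]-[[\Lambda_1,\Lambda_2],A]=Q(\cdots).
\label{jac}
\end{equation}
The right-hand side comes from $S_4$, and we will not need its form. Polynomial parameters are admissible in these identities, since they are derivatives of plane waves at zero momentum.

\subsection{The soft condition}

Let $k\ne0$ be a real on-shell momentum of any level $N$. Let $u\ne0$ be a complex null vector with $k\cdot u=0$, so that $k-\tau u$ is on shell for all $\tau$. Take a closed field $X'$ of momentum $-k$ and a holomorphic family of fields $X(p)$ near $p=k$ which is closed on shell, both of level $N$. For a tensor $\epsilon$ transverse to $u$, the three-point amplitude is
\begin{equation}
\A(\tau)=\langle X',[\epsilon(\tau u),X(k-\tau u)]\rangle=\sum_{r\ge0}\A_r\tau^r ,
\label{amp}
\end{equation}
where $\epsilon(\tau u)$ is the massless state in (c) with momentum $\tau u$. A massless leg can become soft only when the other two legs have equal masses, as they do here.

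Suppose that $\epsilon$ lies in the isotypic component of $E_u$ with $SO(D-2)$ highest weight $Y=(h,h_2,\dots)$. We call $h$ the highest helicity. For $D=4$ it is the absolute value of the helicity. The \emph{soft condition} is
\begin{equation}
\A_0=\A_1=\cdots=\A_{h-1}=0\qquad\text{for all }N,\ k,\ u,\ X,\ X'.
\label{soft}
\end{equation}
The precise forms of our first two statements are as follows.

\medskip\noindent
(I) \emph{In every consistent interaction, eq.~(\ref{soft}) holds for every $Y$ other than the one-row weights $(1)$ and $(2)$.}

\medskip\noindent
(II) \emph{Let $D=26$. For each triple of levels other than $(1,1,1)$, let an on-shell amplitude be given, that is, a regular algebraic section of $(E\otimes E\otimes E)^*$ over the complex on-shell momenta $p_a\neq0$ with $p_1+p_2+p_3=0$. Suppose these amplitudes are real, Lorentz invariant and Bose symmetric, and satisfy eq.~(\ref{soft}) for all massless states. Then they are the amplitudes of an action $S_2+gS_3$, polynomial in momenta at fixed levels, which solves the master equation exactly.}

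\medskip
In (II), $h$ is to be read as the number of columns of the $O(24)$ Young diagram. This is the highest helicity except for the 24-form, which is dual to a scalar and occurs only for $n\ge24$.

\section{Massless part of a consistent interaction}

In this section we prove (I). We fix a level $N$ and a connected component $\Sigma$ of its real mass shell with $p=0$ removed.

\subsection{Action of Killing parameters on one-particle states}

Let $J(p)$ be a smooth closed source of level $N$, with compact support that meets the mass shell only in $\Sigma$. The class of $b_0J$ is a section of $E$ over $\Sigma$. Every smooth section of compact support arises in this way. Indeed, represent it by a field $X$ with $b_0X=0$ and extend $X$ off shell. Since $QX$ vanishes on $\Sigma$, the source $J=QX/L_0$ is smooth and closed, and $b_0J=X$. By (b),
\begin{equation}
(J',J)=\int d^Dp\,\delta(L_0)\,\langle\bar J',b_0J\rangle
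\end{equation}
is a positive definite inner product on these sections.

For a closed polynomial parameter $\Lambda$, let $D_\Lambda J$ be the level-$N$ part of $[\Lambda,J]$. This is a differential operator in $p$, and it commutes with $Q$ by eq.~(\ref{leib}). We first show that
\begin{equation}
(J',D_\Lambda J)=-(D_{\bar\Lambda}J',J).
\label{skew}
\end{equation}
For either sign, consider the distributions $f(p)(L_0\pm i0)^{-r}$ with smooth $f$ and integer $r\geq0$. This space is preserved by differential operators, and $L_0$ is invertible on it. The operator $G_\pm=b_0/(L_0\pm i0)$ therefore acts on it and satisfies $\{Q,G_\pm\}=1$. It follows that $D_\Lambda G_\pm J-G_\pm D_\Lambda J$ is closed, hence exact, so its pairing with the closed source $\bar J'$ vanishes. Subtracting the results for the two signs replaces $G_\pm$ by $b_0\delta(L_0)$. Eq.~(\ref{cyc}) then gives eq.~(\ref{skew}).

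By eq.~(\ref{skew}), $D_\Lambda$ preserves the sources whose section is zero. It thus defines an operator $\rho(\Lambda)$ on sections of $E$. By eq.~(\ref{leib}) this operator depends only on the class of $\Lambda$ in $\fg$. The map $\rho$ is Lorentz equivariant, and
\begin{equation}
\rho(\Lambda)^\dagger=-\rho(\bar\Lambda),\qquad
[p_\mu,\rho(\Lambda)]=\rho(-i\partial_\mu\Lambda).
\label{rho}
\end{equation}

Next we evaluate eq.~(\ref{jac}) with $A=J$ at level $N$ and at a point of $\Sigma$. A component of $[\Lambda_i,J]$ of level $N'\ne N$ is closed and off shell near this point, hence exact there. A massive component of $[\Lambda_1,\Lambda_2]$ is exact by (d). By eq.~(\ref{leib}), each of these contributes an exact vector. So does their convergent sum, because the exact vectors form a subspace of the finite-dimensional space $V_N$. We obtain
\begin{equation}
[\rho(\Lambda_1),\rho(\Lambda_2)]=\rho\big([\Lambda_1,\Lambda_2]_{N=1}\big).
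\end{equation}
Thus $\rho(\fg)$ is a finite-dimensional Lie algebra. This is the only use we make of the master equation at order $g^2$.

\subsection{Translation invariant generators}
\label{sec:b}

Let $\fb\subset\rho(\fg)$ be the subalgebra that commutes with all $p_\mu$. Its elements act pointwise, as matrices $B(p)$ on $E_p$. By eq.~(\ref{rho}), $\fb$ is the complexification of its anti-Hermitian part. Evaluation at finitely many suitable points embeds that part in a sum of unitary Lie algebras. Therefore
\begin{equation}
\fb=\fz\oplus\fs ,
\end{equation}
where $\fz$ is the center and $\fs$ is semisimple with compact anti-Hermitian part. The real Lorentz algebra acts on this compact part by derivations, which are inner. Since the Lorentz algebra is simple and non-compact, it acts trivially on $\fs$.

The matrices $z(p)$ with $z\in\fz$ commute and are closed under the adjoint. Hence $E_p$ is a sum of joint eigenspaces. The stabilizer $G_p$ of $p$ is connected and permutes the finitely many joint eigenvalues, so it fixes each of them. The eigenspaces therefore extend to Lorentz invariant subbundles $E^\chi$. On $E^\chi$ an element $z$ acts by a scalar function $z^\chi(p)$, and
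\begin{equation}
{\cal F}_\chi=\{z^\chi: z\in\fz\}
\end{equation}
is a finite-dimensional Lorentz invariant space of functions on $\Sigma$.

An irreducible representation occurs among the functions on $\Sigma$ once for each independent $G_p$-fixed vector in its dual. For $p^2\ne0$, the branching rule to $so(D-1)$ shows that there is such a vector only for symmetric traceless tensors, and that it is unique. For $p^2=0$, the vectors fixed by null rotations form the irreducible $so(D-2)$ representation obtained by deleting the first entry of the highest weight, and the conclusion is the same. Thus ${\cal F}_\chi$ is a finite sum of the spaces
\begin{equation}
{\cal P}_d={\rm span}\{(w\cdot p)^d: w^2=0\}.
\end{equation}
In particular, \emph{every Lorentz highest weight in $\fb$ has the form $(d,0,\dots,0)$.}

\subsection{Killing parameters associated with a polarization}

Complete $u$ to a set of complex null vectors $u,u',v,v'$ whose only non-zero products are $u\cdot u'=v\cdot v'=1$. We choose the Cartan subalgebra and the usual positive roots so that $u$ and $v$ have weights $(1,0,\dots)$ and $(0,1,0,\dots)$. It suffices to prove eq.~(\ref{soft}) for a tensor $\epsilon$ that is orthogonal to $u$ and $u'$ and is an $so(D-2)$ highest weight vector of weight $Y$. As the frame varies, such tensors span the isotypic component.

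The plane $U=\{q=q_1u+q_2v\}$ consists of null momenta. Let $\varphi$ be an algebraic section of the massless bundle $E$ over $U\setminus\{0\}$. On the affine set $q_i\ne0$ we can represent it by a closed field $\Phi_i(q)$ with coefficients in $\C[q_1,q_2,q_i^{-1}]$. On the overlap,
\begin{equation}
\Phi_1(q)-\Phi_2(q)=Q(q)\lambda(q)
\label{cech}
\end{equation}
for a Laurent polynomial $\lambda$. In the manner of the Penrose transform \cite{BE}, we define
\begin{equation}
\Lambda(\varphi)=\Res\,\lambda(q)\,e^{iq\cdot x},
\label{res}
\end{equation}
where $\Res$ takes the coefficient of $q_1^{-1}q_2^{-1}$.

This is a polynomial in $x$. It is closed, because each $\Phi_i$ has a pole in only one variable and so has no residue. By (a), other choices of $\Phi_i$ and $\lambda$ change $\lambda$ by $\lambda_1-\lambda_2+Q\mu$, where $\lambda_i$ has a pole only in $q_i$. Hence the class $\Lambda(\varphi)\in\fg$ is well defined.

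Let $R$ be a Lorentz generator that preserves $U$. It acts on sections by $R-(Rq)\cdot\partial_q$. This action commutes with $Q$ and preserves the two coefficient rings. Differentiating eq.~(\ref{res}), and integrating by parts under $\Res$, we find
\begin{equation}
-i\partial_\mu\Lambda(\varphi)=\Lambda(q_\mu\varphi),\qquad
R\,\Lambda(\varphi)=\Lambda(R\varphi)-(\tr_UR)\,\Lambda(\varphi).
\label{equiv}
\end{equation}

The complex Lorentz group contains $SL(U)$, acting on $U$ and dually on the span of $u',v'$. An element of $SL(U)$ that fixes $u$ is a null rotation, and by (c) it acts trivially on $E_u$. There is therefore an $SL(U)$ invariant section $\varphi_0$ with value $\epsilon$ at $q=u$. Explicitly we take $\Phi_i=\gamma_i\epsilon$ with
\begin{equation}
\gamma_1:(u,v)\mapsto(q,\,v/q_1),\qquad \gamma_2:(u,v)\mapsto(q,\,-u/q_2).
\end{equation}
Since $\epsilon$ has helicity $h$ in the plane of $v$ and $v'$,
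\begin{equation}
\Phi_1(\tau u)=\tau^{-h}\epsilon(\tau u).
\label{scale}
\end{equation}

The section $\varphi_0$ is annihilated by all positive root vectors. For the one in $sl(U)$ this is its invariance. The span of the others is normalized by $SL(U)$, so it is enough to check them at $q=u$. There each is a null rotation or an $so(D-2)$ raising operator, and annihilates the class of $\epsilon$. The weight of $\varphi_0$ is $(h,h,h_2,\dots)$: all entries but the first are read off at $q=u$, and the first two agree by $SL(U)$ invariance.

The coordinate $q_2$ has weight $(0,-1,0,\dots)$ and is also annihilated by the positive root vectors. By eq.~(\ref{equiv}), for $j\ge0$ the class
\begin{equation}
\Lambda^{(j)}=\Lambda(q_2^{\,j}\varphi_0)
\quad\text{is zero or a highest weight vector of weight}\quad
(h-1,\,h-1-j,\,h_2,\dots).
\label{weight}
\end{equation}
Under $sl(U)$ it generates $\Lambda(f\varphi_0)$ for all homogeneous polynomials $f(q)$ of degree $j$. These weights agree with the known gauge modules of mixed symmetric fields \cite{Skvortsov,AGT}.

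\subsection{Vanishing of the higher-spin generators}

We now show that, unless $Y=(1)$ or $(2)$,
\begin{equation}
\rho(\Lambda(f\varphi_0))=0\qquad\text{for every polynomial }f.
\label{vanish}
\end{equation}
Suppose that this fails. Since $\fg$ is finite dimensional, there is a largest $j$ for which $B=\rho(\Lambda^{(j)})\ne0$. Then $\rho(\Lambda(f\varphi_0))=0$ for $f$ of degree $j+1$, so $B\in\fb$ by eqs.~(\ref{rho}) and (\ref{equiv}). Comparing eq.~(\ref{weight}) with the result of section~\ref{sec:b}, we find $j=h-1$ and $Y=(h)$. This already proves eq.~(\ref{vanish}) for every $Y$ with more than one row.

It remains to exclude $Y=(h)$ with $h\ge3$. In this case $B$ has non-zero weight, so $B\in\fz$. On some $E^\chi$ it acts as $c\,(u\cdot p)^{h-1}$ with $c\ne0$. Let $R\in sl(U)$ be given by $Ru=v$ and $Rv=0$. Since $R\,q_2^{h-1}=-(h-1)q_1q_2^{h-2}$, the operator $\rho(\Lambda(q_1q_2^{h-2}\varphi_0))$ lies in $\fz$ and acts on $E^\chi$ as $-c\,(u\cdot p)^{h-2}(v\cdot p)$.

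Put $T=\rho(\Lambda^{(h-2)})$. By eqs.~(\ref{rho}) and (\ref{equiv}), $[p_\mu,T]$ lies in $\fz$ and acts on $E^\chi$ as
\begin{equation}
\xi_\mu=c\,(u\cdot p)^{h-2}\big[(u\cdot p)v_\mu-(v\cdot p)u_\mu\big].
\end{equation}
For $z\in\fz$, the commutator $[z,T]\in\rho(\fg)$ commutes with $p_\mu$, because $[z,[p_\mu,T]]=0$. Thus $[z,T]=z'+s'$ with $z'\in\fz$ and $s'\in\fs$. The diagonal block of $[z,T]$ on $E^\chi$ is the scalar $\xi\cdot\partial_pz^\chi$. The semisimple algebra $\fs$ preserves $E^\chi$ and is traceless on it. Taking the trace on $E^\chi$ therefore gives
\begin{equation}
z'^\chi=\xi\cdot\partial_pz^\chi ,
\end{equation}
so the vector field $\xi$ preserves ${\cal F}_\chi$.

Let $d\ge h-1$ be the largest integer with ${\cal P}_d\subset{\cal F}_\chi$. The function $(u\cdot p)^{d-1}(v'\cdot p)$ belongs to ${\cal P}_d$, since $u+tv'$ is null for all $t$. But
\begin{equation}
\xi\cdot\partial_p\big[(u\cdot p)^{d-1}(v'\cdot p)\big]=c\,(u\cdot p)^{d+h-2},
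\end{equation}
and $d+h-2>d$. This contradiction proves eq.~(\ref{vanish}). Note that for $h=2$ there is no contradiction; $B$ and $T$ are then a translation and a Lorentz generator.

\subsection{The soft expansion}

Finally we relate these generators to the amplitude (\ref{amp}). Let $\Sigma$ contain $k$, and put $J=QX/L_0$, multiplied by a cutoff equal to one near $k$. For small $q\in U$ define
\begin{equation}
a_i(q)=\langle X',[\Phi_i(q),X(k-q)]\rangle .
\end{equation}
Since $q^2=0$ and $k\cdot u=0$, we have $L_0(k-q)=-\ell^2(k\cdot v)q_2$. Using $QX'=0$ with eqs.~(\ref{leib}) and (\ref{cech}), we obtain
\begin{equation}
a_1-a_2=-\langle X',[\lambda(q),QX(k-q)]\rangle
=\ell^2(k\cdot v)\,q_2\,\langle X',[\lambda(q),J(k-q)]\rangle .
\end{equation}
Take the coefficient of $q_1^{-1-j}q_2^{\,0}$. The function $a_2$ has no negative powers of $q_1$, and $a_1(\tau u)=\tau^{-h}\A(\tau)$ by eq.~(\ref{scale}). The result is
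\begin{equation}
\A_{h-1-j}=\ell^2(k\cdot v)\,\big\langle X',\big(D_{\Lambda(q_1^j\varphi_0)}J\big)(k)\big\rangle,
\qquad j=0,\dots,h-1 .
\label{key}
\end{equation}
By eq.~(\ref{vanish}) and (a), the source on the right is exact at $k$, so its pairing with $X'$ vanishes. This proves (I).

\section{Exactly gauge invariant actions}

In this section we prove (II). Let ${\cal I}_N$ be the space of linear functionals $F(p)$ on $V_N^1$ which are polynomial in $p$ and satisfy $F(p)Q(p)=0$ for all $p$. These are the local gauge invariant field strengths. It suffices to write each amplitude as the on-shell value of a finite sum
\begin{equation}
\sum P(p_1,p_2)\,F_1(p_1)\otimes F_2(p_2)\otimes F_3(p_3),\qquad F_a\in{\cal I}_{N_a},
\label{FFF}
\end{equation}
with polynomials $P$. Indeed, such an expression lies in a finite-dimensional Lorentz representation. Projecting it onto the invariant part, symmetrizing it and taking its real part do not change the amplitude. The resulting $S_3$ involves only degree-1 fields and is invariant under $\delta\Phi=Q\Lambda$. The antibrackets $(S_2,S_3)$ and $(S_3,S_3)$ then both vanish, so $S_2+gS_3$ solves the master equation exactly.

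Let $Z$ be the affine variety of complex on-shell momenta of levels $(N_1,N_2,N_3)$ with $p_1+p_2+p_3=0$. We will use the standard fact that sections which span every fiber of a vector bundle over an affine variety generate its module of sections.

\subsection{Amplitudes without a soft limit}
\label{sec:nosoft}

By (a), the complex is exact in all degrees $m\le0$ for every $p\ne0$. Hence $Q(p)$ has constant rank on $V_N^0$ for $p\neq0$, both on and off shell. By Cramer's rule, the values of ${\cal I}_N$ at such a point fill out the annihilator of $Q(p)V^0_N$. In particular they span $E_p^*$ when $p$ is on shell.

If the levels are not a permutation of $(1,N,N)$, no $p_a$ vanishes anywhere on $Z$. The products $F_1\otimes F_2\otimes F_3$ then span every fiber of $(E\otimes E\otimes E)^*$ over $Z$. Thus every amplitude has the form (\ref{FFF}).

\subsection{A massless leg and two legs of equal mass}

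Now let the levels be $(1,N,N)$ with $N\ne1$, and write $q=p_1$ and $p=p_3$. Then $Z$ is given by $q^2=p\cdot q=0$, with $p$ on the complex massive shell. The bundle $E\otimes E$ of the massive legs is defined on all of $Z$. Its module of sections is projective, so there are sections $x_i$ and dual sections $K_i$ with $\sum_ix_i\otimes K_i=1$. We can then write
\begin{equation}
\A=\sum_i\sigma_i\otimes K_i,\qquad \sigma_i=\A(\,\cdot\,,x_i).
\end{equation}
As above, each $K_i$ is a polynomial combination of products $F_2\otimes F_3$. It remains to write $\sigma_i$ in terms of ${\cal I}_1$.

Decompose the massless bundle into $O(24)$ irreducible subbundles $E_Y$, and decompose $\sigma_i$ into parts homogeneous in $q$. By the soft condition, a non-zero part on $E_Y$ has degree $d\ge h$. Let ${\cal Q}$ be the projective quadric $q^2=0$ and ${\cal Q}_p$ its hyperplane section $p\cdot q=0$. For fixed $p$, such a part is an element of $H^0({\cal Q}_p,E_Y^*(d))$.

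We use Bott's theorem \cite{Bott} in the following form. Let ${\cal E}$ be the bundle on ${\cal Q}$ associated with an irreducible $SO(D-2)$ representation of highest helicity $h$. Then $H^0({\cal Q},{\cal E}(d))$ is an irreducible Lorentz representation for $d\ge h$, and inequivalent bundles give inequivalent representations. Moreover $H^1({\cal Q},{\cal E}(d))=0$ for $d\ge h-1$. In the exact sequence
\begin{equation}
H^0({\cal Q},E_Y^*(d))\to H^0({\cal Q}_p,E_Y^*(d))\to H^1({\cal Q},E_Y^*(d-1))
\end{equation}
the first map is therefore onto for $d\ge h$. Appendix~B shows that every element of the first space is the on-shell value of an element of ${\cal I}_1$ that vanishes on the other subbundles.

The spaces $H^0({\cal Q}_p,E_Y^*(d))$ form a homogeneous vector bundle over the massive shell, which is affine. We have just shown that ${\cal I}_1$ spans each of its fibers. Thus $\sigma_i$ is a combination of elements of ${\cal I}_1$ with coefficients polynomial in $p$. This gives eq.~(\ref{FFF}) and proves (II).

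\section{Examples of interactions}

\subsection{Tensor product of open string vertices}

Let $\langle V_3|$ be Witten's open string vertex \cite{Witten} without its momentum delta function. With internal indices included, the candidate of ref.~\cite{AK} is
\begin{equation}
S_3\propto t_{abc}\int\prod_{r=1}^3d^Dp_r\;\delta^D(p_1+p_2+p_3)\,
\langle V_3|^{\otimes n}\,|\Phi^a(p_1)\rangle|\Phi^b(p_2)\rangle|\Phi^c(p_3)\rangle .
\label{product}
\end{equation}
Each factor is BRST invariant, and the extended state space is a subcomplex of the tensor product. Hence eq.~(\ref{product}) solves the master equation at order $g$ for every $n$ and every $t_{abc}$.

The on-shell open string amplitude $A$ is cyclic and obeys the twist relation
\begin{equation}
A(2,1,3)=(-1)^{N_1+N_2+N_3}A(1,2,3).
\end{equation}
Level matching gives all $n$ factors the same sign. Let $d_{abc}$ and $f_{abc}$ be the totally symmetric and totally antisymmetric parts of $t_{abc}$, with constant phases chosen to make the amplitudes real. The amplitudes of eq.~(\ref{product}) are
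\begin{equation}
\A=\prod_{i=1}^nA^{(i)}(1,2,3)\times
\begin{cases}
d_{abc}&\text{if } n(N_1+N_2+N_3)\text{ is even},\\
f_{abc}&\text{if } n(N_1+N_2+N_3)\text{ is odd}.
\end{cases}
\label{prodamp}
\end{equation}

Let $n\ge3$. Take the spin-$n$ polarization $\epsilon=v^{\otimes n}$ and two tachyons. Each open string factor is a non-zero multiple of $v\cdot k$, and the sum of the levels is one. Thus
\begin{equation}
\A_0\propto(v\cdot k)^n\,d_{abc}\quad(n\text{ even}),\qquad
\A_0\propto(v\cdot k)^n\,f_{abc}\quad(n\text{ odd}).
\end{equation}
By (I), consistency requires $d_{abc}=0$ for even $n$, in which case all the amplitudes vanish, and $f_{abc}=0$ for odd $n$. No off-shell modification of the cubic vertex and no quartic vertex can remove this obstruction.

Conversely, let $n$ be odd and $f_{abc}=0$. Then eq.~(\ref{prodamp}) vanishes whenever the sum of the levels is odd. This includes every triple $(1,N,N)$, and in particular $(1,1,1)$. All the remaining amplitudes are covered by section~\ref{sec:nosoft}. There is therefore an exactly gauge invariant action whose three-point amplitudes equal eq.~(\ref{prodamp}) at all levels. This proves (III).

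For example, consider the polynomial in polarizations $e_a$ and momenta $p_a$
\begin{equation}
H_{ab}=(e_a\cdot e_b)(p_a\cdot p_b)-(e_a\cdot p_b)(e_b\cdot p_a).
\label{H}
\end{equation}
The open string amplitude of two photons and a tachyon is proportional to $H_{12}$. The corresponding term of the action for odd $n$ can thus be taken to be a multiple of
\begin{equation}
\phi\,F_{\mu_1\nu_1,\dots,\mu_n\nu_n}F^{\mu_1\nu_1,\dots,\mu_n\nu_n},
\end{equation}
where $\phi$ is the tachyon and $F$ is the curl of the rank-$n$ field $A_{\nu_1\cdots\nu_n}$ in each of its indices.

\subsection{Totally symmetric massless fields}

Let $D\ge5$. The symmetric sectors of the massless level are triplets, which decompose into Fronsdal fields \cite{AK,BRS}. Since unwanted fields may be left free, (I) applies to any finite collection of Fronsdal fields with positive kinetic terms.

For spins $s_1\ge s_2\ge s_3$, the parity-even amplitudes are the linear combinations of \cite{Metsaev,JT}
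\begin{equation}
\A^{[j]}=y_1^{s_1-j}y_2^{s_2-j}y_3^{s_3-j}G^j,\qquad 0\le j\le s_3 .
\end{equation}
Here $y_a=e_a\cdot p_{a+1}$ and $G=(e_2\cdot e_3)y_1+(e_3\cdot e_1)y_2+(e_1\cdot e_2)y_3$, with null transverse $e_a$. The amplitude $\A^{[j]}$ has $s_1+s_2+s_3-2j$ derivatives. For $p_1=\tau u$ and $p_3=-k$, its leading term is
\begin{equation}
\tau^{s_2+s_3-2j}\,(e_1\cdot k)^{s_1}(-e_2\cdot u)^{s_2-j}(e_3\cdot u)^{s_3-j}(e_2\cdot e_3)^j ,
\end{equation}
which is generically non-zero. Different $j$ have different leading powers and cannot cancel. For $s_1\ge3$, (I) therefore requires $s_2+s_3-2j\ge s_1$ for every $j$ that occurs, that is,
\begin{equation}
\text{number of derivatives}\ \ge\ 2s_1 .
\label{bound}
\end{equation}

These are the class~I vertices of Joung and Taronna \cite{JT}, which do not deform the gauge transformations. For completeness we give exactly invariant representatives. Let $f_a=p_a\wedge e_a$, and let $\Gamma$ be the Gram determinant of $e_1,e_2,e_3,p_1,p_2$. The polynomials $H_{ab}$, $\tr(f_1f_2f_3)$ and $\Gamma$ are invariant under $e_a\to e_a+tp_a$ off shell. On shell,
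\begin{equation}
H_{ab}=y_ay_b,\qquad \tr(f_1f_2f_3)=2y_1y_2y_3,\qquad \Gamma=2y_1y_2y_3G .
\end{equation}
Thus $\A^{[j]}=(\Gamma/2)^j\prod_ay_a^{s_a-2j}$. Under eq.~(\ref{bound}), the three exponents $s_a-2j$ are non-negative and obey the triangle inequalities. The last product is then a monomial in the $H_{ab}$, times one factor $\frac12\tr(f_1f_2f_3)$ if the sum of the exponents is odd.

We conclude that \emph{for $s_1\ge3$, a parity-even vertex can occur in a consistent interaction if and only if it satisfies eq.~(\ref{bound}).} In particular, the five-derivative 3-3-3 vertex of ref.~\cite{BBC} and the four-derivative 2-3-3 vertex of ref.~\cite{BL} are obstructed. So are the 2-$s$-$s$ vertex with $2s-2$ derivatives and the 1-$s$-$s$ vertex with $2s-1$ derivatives for every $s\ge3$. Adding finitely many further sectors, with their mixed symmetric fields and, in $D=26$, their massive towers, does not change this.

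\subsection{Simple mixed symmetric fields}

The two families studied in ref.~\cite{AK} have Young diagrams $(n-1,1)$ and $(2,1,\dots,1)$. For their traceless parts, (I) requires $\A=O(\tau^{n-1})$ and $\A=O(\tau^2)$ respectively, provided the number of rows is at most $(D-2)/2$.

As an illustration, take the diagram $(2,1)$ with polarization $e\otimes(e\wedge e')$, and two vector particles of equal mass with polarizations $e_2,e_3$. The amplitude
\begin{equation}
(e\cdot p_3)\;(p_1\wedge e\wedge e')\cdot(p_3\wedge e_2\wedge e_3)
\end{equation}
is gauge invariant on shell. It vanishes at $\tau=0$, so it has no leading soft factor of the kind constrained by Weinberg. It is nevertheless excluded by (I) for $D\ge6$, since it is of first order in $\tau$ while $h=2$.

\section{Discussions}

We have decided for every $n\ge3$ whether the tensor product amplitudes can be realized in extended string field theory. More generally, (I) and (II) give a necessary and sufficient condition for a three-point amplitude with a massive leg, as long as its massless legs are not of spin one or two or the 24-form. For three massless legs of mixed symmetry we have proved only necessity.

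The interaction for odd $n$ keeps the linear gauge transformations of the free theory. The massless fields couple through field strengths, as the photon does in the abelian open string. Gauge invariance does not fix the higher vertices of this action, and we make no claim about its high-energy behavior, the convergence of its exchange sums or its quantum consistency. Curvature couplings are known to produce time advances in four dimensions \cite{HJR}. It would be interesting to see whether the massive tower affects the corresponding effect here.

The proof of (I) uses the positivity of the physical metric and the finite number of massless fields. It does not apply to chiral higher-spin theory \cite{PS}, which is not real in Lorentzian signature, or to a sum over all $n$, for which $\fg$ is infinite dimensional. Eq.~(\ref{key}) follows from gauge invariance at first order alone, so it remains available for studying the latter case.

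\appendix
\section{BRST cohomology of the extended state space}

If $L_0\ne0$, the operator $b_0/L_0$ is a contracting homotopy by eq.~(\ref{Q}).

Let $L_0=0$ and $p\ne0$. By a complex Lorentz transformation we may take $p$ real. We use the no-ghost theorem for $D=26$ \cite{KO,FGZ}: the relative cohomology of the open string at non-zero on-shell momentum is concentrated at ghost number one, and its Hermitian form is positive definite. At level one, the relative complex of a single string is spanned by $b=b_{-1}$, $\alpha^\mu=\alpha_{-1}^\mu$ and $c=c_{-1}$, with
\begin{equation}
b\mapsto\ell\,p\cdot\alpha,\qquad \alpha^\mu\mapsto\ell\,p^\mu c .
\label{one}
\end{equation}
Its cohomology is $p^\perp/\C p$ for any $D$.

The subcomplex $\tilde{\cal F}=\ker b_0\subset V_N$ is the tensor product of $n$ relative complexes of level $N$. By the K\"unneth formula its cohomology lies in degree 1 and carries the product Hermitian form. The map $b_0$ identifies $V_N/\tilde{\cal F}$ with $\tilde{\cal F}$, shifted by one degree. The long exact cohomology sequence now gives (a), (b) and (c).

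We turn to (d). For $N\ne1$, the operator $L_0=N-1-\frac{\ell^2}2\Box$ is invertible on polynomials, so there is no cohomology. For $N=1$, grade the polynomial fields by the degree in $x$ plus the number of $\tilde c_0$. Each graded piece is finite dimensional, and $Q$ lowers this grade by one. The graded dual complex is the complex of free $\C[p]$-modules $\C[p]\otimes V_1^*$ with differential $Q(p)^T$. Thus $\fg$ is the graded dual of its degree-0 homology, which is a finitely generated module. By (a), for every complex $p\ne0$ the complex is exact in degrees $m\le0$ and the corresponding ranks are constant. The module is therefore supported at $p=0$. Hence it is finite dimensional, and so is $\fg$.

\section{Linearized curvatures}

The massless state space is $W^{\otimes n}\otimes{\rm span}\{1,\tilde c_0\}$ with $W={\rm span}\{b,\alpha^\mu,c\}$. The operators $\tilde{\cal Q}$ and ${\cal M}$ act as derivations, by eq.~(\ref{one}) and by $b\mapsto-2c$. Both annihilate
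\begin{equation}
\Theta=\alpha_{(1)}\cdot\alpha_{(2)}+c_{(1)}b_{(2)}-b_{(1)}c_{(2)} .
\end{equation}
Graded permutations of the copies, insertion of $\Theta$ and the adjoint contraction are therefore momentum independent chain maps between the massless complexes for various $n$. On $E_q$ they induce permutations, insertion of the transverse metric and the transverse trace. By the first fundamental theorem for the orthogonal group \cite{Weyl}, these operations generate all $O(D-2)$ equivariant maps between tensor powers.

Let $E_Y$ be one of the irreducible subbundles of section~4.2, and let its Young diagram have $r$ boxes and $h$ columns. By the above, there is a chain map $\pi$ to the rank-$r$ complex that identifies $E_Y$ with the traceless tensors of this symmetry, antisymmetric in each column, and annihilates the other subbundles. The ghost-free component $A_{\mu_1\cdots\mu_r}$ of $\pi\Phi$ transforms by a sum of terms, each containing a factor $q_{\mu_i}$. Let $F$ be obtained from $A$ by taking the wedge product of each column with $q$. Then $F$ is gauge invariant off shell and has degree $h$ in $q$.

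On shell $F$ is injective on $E_Y$, because $\omega\mapsto q\wedge\omega$ is injective on forms over $q^\perp/\C q$. For $d\ge h$, the components of $F$ multiplied by polynomials of degree $d-h$ thus give a Lorentz invariant subspace of $H^0({\cal Q},E_Y^*(d))$ which spans every fiber. By Bott's theorem this $H^0$ is irreducible, or is a sum of two inequivalent irreducible representations if $E_Y$ splits into self-dual and anti-self-dual parts. In either case the subspace is all of $H^0$, as required.

\end{document}
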